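# Energy balance and necessity of the threshold in dynamic brittle damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garroni, Larsen and Sarrocco constructed dynamic evolutions for the two-phase Francfort–Marigo damage model that satisfy an energy inequality and a one-sided strain threshold. They left open the continuity of damage at the initial time and the optimality of the threshold. We characterize initial continuity and prove that the threshold is necessary. In every dimension, for finite-energy data, we prove energy equality until the damage fraction first reaches 1 on a new set of positive measure. A one-dimensional example shows that energy can be lost afterwards. The main tool is a maximum principle for the stress in arbitrary two-phase microstructures.

## 1. Setting and results

### 1.1 The model

Let $\Omega\subset\mathbb R^N$ be bounded and open, $0<\alpha<\beta$ and $k>0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$. Set
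$$\sigma_D=\alpha\chi_D+\beta(1-\chi_D),\qquad \mathcal E(w,D)=\tfrac12\int_\Omega\sigma_D|\nabla w|^2+k|D|,$$
$$\lambda=\sqrt{\frac{2\alpha k}{\beta(\beta-\alpha)}},\qquad s=\beta\lambda,\qquad \Lambda=\frac s\alpha,\qquad \kappa=\frac1\alpha-\frac1\beta .$$
Thus $s$ is the threshold stress, and $k=\kappa s^2/2$.

The data are $u_0\in H^1_0$, $v_0\in L^2$, a measurable set $D_0\subset\Omega$, and $f\in C([0,T];L^2)$, extended constantly past $T$. Given $\tau=\tau_n\to0$, put $u_{-1}=u_0-\tau v_0$. For $1\le i\le\lceil T/\tau\rceil$ let
$$J_i(w,D)=\mathcal E(w,D)-(f(i\tau),w)+\frac1{2\tau^2}\|w-2u_{i-1}+u_{i-2}\|^2 .$$
Choose $D_i\supset D_{i-1}$ and let $u_i$ minimize $J_i(\cdot,D_i)$ in $H^1_0$. With $v_i=(u_i-u_{i-1})/\tau$ and $p_i=\sigma_{D_i}\nabla u_i$, this means
$$\frac{v_i-v_{i-1}}\tau-\operatorname{div}p_i=f(i\tau).\tag{1}$$
Define the gap
$$g_i=J_i(u_i,D_i)-\inf\{J_i(w,D):w\in H_0^1,\ D\supset D_{i-1}\}.$$
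The scheme is *admissible* if $\varepsilon_n:=\sum_i g_i\to0$. The scheme of [GLS] is admissible, and any scheme with $g_i\le\tau^22^{-i}$ is of the type considered there.

Let $u^n,v^n,p^n,D^n$ equal $u_i,v_i,p_i,D_i$ on $((i-1)\tau,i\tau]$, and equal the initial values at $t=0$. An *evolution* is a triple $(u,\theta,A)$ such that, along a subsequence of an admissible scheme and for all $t\in[0,T]$,
$$u^n(t)\rightharpoonup u(t)\text{ in }H_0^1,\quad v^n(t)\rightharpoonup\dot u(t)\text{ in }L^2,\quad \chi_{D^n(t)}\overset*\rightharpoonup\theta(t),\quad \sigma_{D^n(t)}\overset G\to A(t).$$
Put $p=A\nabla u$ and $\Theta(t)=\int_\Omega\theta(t)$. The energy and the energy loss are
$$E(t)=\tfrac12\|\dot u(t)\|^2+\tfrac12(p(t),\nabla u(t))+k\Theta(t),\qquad \mathcal L(t)=E(0)+\int_0^t(f,\dot u)\,dr-E(t).$$
The *corrector* $\hat u^n(t)\in H^1_0$ and its stress $\hat p^n(t)=\sigma_{D^n(t)}\nabla\hat u^n(t)$ are defined by $\operatorname{div}\hat p^n(t)=\operatorname{div}p(t)$.

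### 1.2 Previous results

The model is due to Francfort and Marigo [FM]. Quasi-static evolutions were constructed by Francfort and Garroni [FG]. Garroni and Larsen [GL] constructed quasi-static evolutions with energy balance for which the threshold $\lambda$ is both respected and necessary.

With inertia, the best result I know is Theorem 3.1 of Garroni, Larsen and Sarrocco [GLS]. For $f\in W^{1,1}(0,T;L^2)$ and $D_0\supset\{|\nabla u_0|\ge\lambda\}$, it gives evolutions that solve $\ddot u-\operatorname{div}(A\nabla u)=f$ and satisfy three one-sided statements:
$$A(0^+)\le\sigma_{D_0},\qquad E(t)\le E(0^+)+\int_0^t(f,\dot u)\,dr,$$
$$\big|\{x\notin D^n(t):|\nabla u^n(t)|>\lambda+\delta\}\big|\to0\quad\text{for all }\delta>0.\tag{2}$$
That paper explicitly leaves open whether $A(0^+)=\sigma_{D_0}$, and whether $\lambda$ is optimal in dynamics.

### 1.3 New results

Theorems 1–3 hold for every evolution, in every dimension.

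**Theorem 1 (initial time).** One has $A(0^+)=\sigma_{D_0}$ if and only if
$$|\nabla u_0|\le\lambda\quad\text{a.e. in }\Omega\setminus D_0.\tag{I}$$
In that case $(u,\dot u,\theta)(t)\to(u_0,v_0,\chi_{D_0})$ strongly in $H^1_0\times L^2\times L^1$ as $t\downarrow0$.

For $0<h<t\le T$ define
$$F_h(t)=\frac1h\int_0^{t-h}\!\!\int_\Omega\big(\theta(r+h)-\theta(r)\big)\big(|p(r+h)|-s\big)_+\,dx\,dr .$$

**Theorem 2 (energy balance).** Assume (I).

(a) For a.e. $r$, $|p(r)|\le s$ a.e. on $\{\theta(r)<1\}$. Hence only the *saturation front* $\{\theta(r)<\theta(r+h)=1\}$ contributes to $F_h$. For all but countably many $t$,
$$0\le\mathcal L(t)\le\frac ks\liminf_{h\to0}F_h(t).$$

(b) Suppose that
$$\lim_{h\to0}F_h(t)=0.\tag{F}$$
Then $\mathcal L=0$ on all of $[0,t]$, and $\theta\in C([0,t];L^1)$. For every $r\le t$, $v^n(r)\to\dot u(r)$ strongly in $L^2$ and $u^n(r)-\hat u^n(r)\to0$ strongly in $H^1_0$.

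(c) Condition (F) holds if $\theta(r)<1$ a.e. in $\Omega\setminus D_0$ for every $r<t$. It also holds if $\theta\in H^1(0,t;L^2)$.

To express necessity we adapt the test of [GL]: heal some recent damage, keep the load, and ask whether the threshold is reached in the healed set. Here the load includes inertia, and we integrate over the healing time.

Write $Z^n_h(r)=D^n(r+h)\setminus D^n(r)$. Given $S_n\subset D^n(t)\setminus D_0$, let $S^n_h(r)=S_n\cap Z^n_h(r)$, and let $w^n_h(r)\in H^1_0$ solve
$$-\operatorname{div}\big(\sigma_{D^n(r+h)\setminus S^n_h(r)}\nabla w^n_h(r)\big)=f(r+h)-\ddot u(r+h).$$
Call $(S_n)$ *necessary* if, for every $\delta\in(0,\lambda)$ and all sufficiently small $h$,
$$\liminf_{n\to\infty}\int_0^{t-h}\big|\{x\in S^n_h(r):|\nabla w^n_h(r)|>\lambda-\delta\}\big|\,dr>0.\tag{3}$$

**Theorem 3 (optimality of the threshold).** Assume (I).

(a) If any damage is created before $t$, that is, if $\Theta(t^-)>|D_0|$, then $S_n=D^n(t)\setminus D_0$ is necessary.

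(b) If (F) holds, every $(S_n)$ with $\liminf|S_n|>0$ is necessary. Moreover, the actual strain is at the threshold just before damage:
$$\lim_{h\to0}\limsup_{n\to\infty}\frac1h\int_0^{t-h}\!\!\int_{Z^n_h(r)}\big||\nabla u^n(r)|-\lambda\big|\,dx\,dr=0.\tag{4}$$

(c) Let $\bar u$ solve the linear wave equation with coefficient $\sigma_{D_0}$ and the same data. Suppose that $\bar u\in C^1([0,T];H^1_0)\cap C^2([0,T];L^2)$ and that $\nabla\dot{\bar u}$ is bounded on $(0,T)\times(\Omega\setminus D_0)$. Let $m(r)=\|\nabla\bar u(r)\|_{L^\infty(\Omega\setminus D_0)}$. If $m<\lambda$ on $[0,t]$, then $u=\bar u$ and $\theta=\chi_{D_0}$ on $[0,t]$. Consequently, if $m(0)<\lambda$ and any damage is created, then (2) fails at some time when $\lambda$ is replaced by any smaller number.

**Theorem 4 (energy can be lost).** Let $\Omega=(-1,1)$, $D_0=(-1,0)$, $u_0=0$, $f=0$ and $v_0=-V\chi_{D_0}$, where $V>s/\sqrt\alpha+s/\sqrt\beta$. There are $T,c_0>0$ and a scheme with $g_i\le\tau^22^{-i}$ all of whose limits satisfy $\mathcal L(t)\ge c_0t$ on $[0,T]$.

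Thus energy equality is false under the hypotheses of [GLS] alone. As in [GLS], we treat the scalar isotropic model. We do not prove uniqueness, or necessity of arbitrary subsets $S_n$ when (F) fails.

The facts we need from [GLS] are reproved below. We do not use the regularity $u\in H^2(0,T;L^2)$ asserted in Lemma 4.1 there. For finite-energy data it already fails in the linear case $D_0=\Omega$.

## 2. Preliminaries

### 2.1 Standard tools

**G-convergence** (see [Al, Ch. 1]). It is sequentially compact and preserves order. If $\chi_{D_n}\overset*\rightharpoonup\theta$ and $\sigma_{D_n}\overset G\to A$, then
$$(1/\beta+\kappa\theta)^{-1}\le A\le\beta-(\beta-\alpha)\theta .\tag{5}$$
For $z\in H_0^1$, let $z_n\in H_0^1$ solve $\operatorname{div}(\sigma_{D_n}\nabla z_n)=\operatorname{div}(A\nabla z)$. Then $z_n\rightharpoonup z$ and $\sigma_{D_n}\nabla z_n\rightharpoonup A\nabla z$. The densities $\sigma_{D_n}|\nabla z_n|^2$ converge to $A\nabla z\cdot\nabla z$ in distributions, and their integrals over $\Omega$ converge.

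**Equi-integrability.** Fix $\ell\in H^{-1}$. For any sets $D_n$, the solutions $z_n\in H_0^1$ of $-\operatorname{div}(\sigma_{D_n}\nabla z_n)=\ell$ have equi-integrable $|\nabla z_n|^2$. Indeed, by density we may take $\ell$ smooth. Meyers' theorem [Me] then bounds $\nabla z_n$ in $L^{2+\eta}_{\rm loc}$ for some $\eta>0$. Along a G-convergent subsequence, the convergence of local and total energies excludes concentration at $\partial\Omega$. In particular, the energy densities above converge weakly in $L^1(\Omega)$.

**Relaxation** (see [Da, Ch. 9]). Let $G$ be a Carathéodory function with $c|\xi|^2\le G(x,\xi)\le C(1+|\xi|^2)$, and let $G^{**}$ be its convex envelope in $\xi$. Every $w\in H^1_0$ is the $L^2$ limit of functions $w_j\in H^1_0$ with $\int G(x,\nabla w_j)\to\int G^{**}(x,\nabla w)$.

We also use the following identity, obtained by expanding the square and using $1/\sigma_D=1/\beta+\kappa\chi_D$. If $q=\sigma_D\nabla w$ and $q'=\sigma_{D'}\nabla w'$, then
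$$\mathcal E(w',D')-\mathcal E(w,D)-(q,\nabla w'-\nabla w)=\int_\Omega\frac{|q'-q|^2}{2\sigma_{D'}}+\frac\kappa2\int_\Omega(\chi_{D'}-\chi_D)(s^2-|q|^2).\tag{6}$$

### 2.2 One time step

Almost minimality amounts to a two-sided stress criterion.

**Lemma 5.** For any $D_i\supset D_{i-1}$, with $u_i$ given by (1),
$$g_i\ge\frac{\beta-\alpha}{2\beta^2}\Big[\int_{\Omega\setminus D_i}(|p_i|-s)_+^2+\int_{D_i\setminus D_{i-1}}(s-|p_i|)_+^2\Big],\tag{7}$$
$$g_i\le\frac\kappa2\Big[\int_{\Omega\setminus D_i}(|p_i|^2-s^2)_++\int_{D_i\setminus D_{i-1}}(s^2-|p_i|^2)_+\Big].\tag{8}$$

*Proof.* By (1) and (6),
$$J_i(w',D')-J_i(u_i,D_i)\ge\frac\kappa2\int_\Omega(\chi_{D'}-\chi_{D_i})(s^2-|p_i|^2).$$
Taking the infimum over $w'$ and $D'\supset D_{i-1}$ gives (8).

For (7), let $W_\beta=\frac\beta2|\xi|^2$, $W_\alpha=\frac\alpha2|\xi|^2+k$, $W=\min(W_\alpha,W_\beta)$ and $l=s|\xi|-s\lambda/2$. Then
$$W_\beta=l+\tfrac\beta2(|\xi|-\lambda)^2,\qquad W_\alpha=l+\tfrac\alpha2(|\xi|-\Lambda)^2,$$
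$$W^{**}=l+\tfrac\beta2(\lambda-|\xi|)_+^2+\tfrac\alpha2(|\xi|-\Lambda)_+^2 .$$
Since $\lambda<\Lambda$ and $(\lambda-|\xi|)_+\le\frac\alpha\beta(\Lambda-|\xi|)_+$,
$$W_\beta-W^{**}\ge\frac{\beta-\alpha}{2\beta^2}(\beta|\xi|-s)_+^2,\qquad W_\alpha-W^{**}\ge\frac\kappa2(s-\alpha|\xi|)_+^2 .$$
Let $G=W_\alpha$ on $D_{i-1}$ and $G=W$ elsewhere, so that $\min_{D\supset D_{i-1}}\mathcal E(w,D)=\int G(x,\nabla w)$. The other terms of $J_i$ are continuous in $L^2$. Relaxation therefore gives $g_i\ge\mathcal E(u_i,D_i)-\int G^{**}(x,\nabla u_i)$. As $\kappa\ge(\beta-\alpha)/\beta^2$, (7) follows. ∎

### 2.3 Passage to the limit

Condition (I) is not needed in this subsection. Test (1) with $\tau v_i$, and use (6) with $(w,D)=(u_i,D_i)$ and $(w',D')=(u_{i-1},D_{i-1})$. For $E_i=\frac12\|v_i\|^2+\mathcal E(u_i,D_i)$ we obtain
$$E_j+\frac\kappa2\sum_{i\le j}\int_{D_i\setminus D_{i-1}}(|p_i|^2-s^2)\le E_0+\sum_{i\le j}\tau(f(i\tau),v_i).\tag{9}$$
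The sets $D_i\setminus D_{i-1}$ are disjoint. By (7) and Cauchy–Schwarz, the negative parts of the integrands contribute at most $C\varepsilon_n^{1/2}$.

Hence $u_i$ is uniformly bounded in $H^1_0$, $v_i$ in $L^2$, and $(v_i-v_{i-1})/\tau$ in $H^{-1}$. Arzelà–Ascoli, applied to the affine interpolants, gives convergence of $u^n(t)$ and $v^n(t)$ at every $t$ along a subsequence. The limit $u$ is weakly continuous in $H^1_0$. Its derivative $\dot u$ is weakly continuous in $L^2$ and Lipschitz in $H^{-1}$.

For $\theta$ and $A$ we use Helly's argument, as in [FG]. Extract limits at rational times. They are monotone in time, and order preservation extends the convergence to all but countably many times. A further extraction handles those. Thus evolutions exist.

By the definition of the corrector,
$$\int\sigma_{D^n(t)}|\nabla u^n(t)|^2=\int\sigma_{D^n(t)}|\nabla(u^n-\hat u^n)(t)|^2+(p(t),\nabla u(t))+o(1).$$
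So (9) yields, for every $t$,
$$\begin{aligned}\mathcal L(t)\ge\limsup_n\Big[&\tfrac12\|v^n(t)-\dot u(t)\|^2+\tfrac\alpha2\|\nabla(u^n-\hat u^n)(t)\|^2\\&+\frac\kappa2\sum_{i\le\lceil t/\tau\rceil}\int_{D_i\setminus D_{i-1}}(|p_i|^2-s^2)_+\Big]\ge0.\end{aligned}\tag{10}$$

The next lemma transfers the threshold to the correctors. The time averaging in its proof comes from [GLS, §5].

**Lemma 6.** For a.e. $t$, $\ddot u(t)-\operatorname{div}p(t)=f(t)$ and
$$\big\|(|\hat p^n(t)|-s)_+\big\|_{L^2(\Omega\setminus D^n(t))}\to0.\tag{11}$$

*Proof.* Let $t\in(0,T)$ be a continuity point of $\Theta$ and a Lebesgue point of $\ell=f-\ddot u\in L^\infty(0,T;H^{-1})$. Let $z_n\in H_0^1$ solve $-\operatorname{div}(\sigma_{D^n(t)}\nabla z_n)=\ell(t)$. Write $[\,\cdot\,]_h$ for the average over $(t-h,t)$.

By (1), $-\operatorname{div}[p^n]_h\to[\ell]_h$ weakly in $L^2$, hence strongly in $H^{-1}$. For $r<t$,
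$$p^n(r)-\sigma_{D^n(t)}\nabla u^n(r)=(\beta-\alpha)\chi_{D^n(t)\setminus D^n(r)}\nabla u^n(r).$$
By (7), the $L^2$ norm of this is at most $C|D^n(t)\setminus D^n(r)|^{1/2}+C\varepsilon_n^{1/2}$. The elliptic energy estimate gives
$$\limsup_n\|\nabla z_n-\nabla[u^n]_h\|\le C\|\ell(t)-[\ell]_h\|_{H^{-1}}+C\big(\Theta(t)-\Theta(t-h)\big)^{1/2}.\tag{12}$$
The right side tends to $0$ with $h$, so $z_n\rightharpoonup u(t)$. By G-convergence, $-\operatorname{div}p(t)=\ell(t)$, and therefore $z_n=\hat u^n(t)$.

The set $\Omega\setminus D^n(t)$ is undamaged at all earlier times. By (7) and convexity, the $L^2$ norm of $(|\nabla[u^n]_h|-\lambda)_+$ on this set tends to $0$. Together with (12), this proves (11). ∎

Call $t$ *good* if (11) holds. Under (I), $t=0$ is good.

## 3. A maximum principle for mixtures

A stress bound in the sound phase forces the same bound in the damaged phase, wherever some sound material remains.

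**Proposition 7.** Let $\chi_n=\chi_{D_n}\overset*\rightharpoonup\theta$ and $\sigma_{D_n}\overset G\to A$. Let $z,z_n\in H^1_0$, and suppose that $q=A\nabla z$ and $q_n=\sigma_{D_n}\nabla z_n$ satisfy
$$\operatorname{div}q_n=\operatorname{div}q,\qquad(1-\chi_n)(|q_n|-s)_+\to0\ \text{ in }L^2 .$$
Then $|q|\le s$ a.e. on $\{\theta<1\}$, and
$$(|q_n|-s)_+\to(|q|-s)_+\quad\text{strongly in }L^2(\Omega).$$

*Proof.* **Step 1: the mean strain.** We have $(\beta-\alpha)(1-\chi_n)\nabla z_n=q_n-\alpha\nabla z_n\rightharpoonup(A-\alpha)\nabla z$. The hypothesis gives
$$|(A-\alpha)\nabla z|\le(\beta-\alpha)\lambda(1-\theta).\tag{13}$$
By (5), $A-\alpha\ge\alpha^2\kappa(1-\theta)$. Since $\beta-\alpha=\alpha\beta\kappa$, it follows that $|\nabla z|\le\Lambda$ a.e. on $\{\theta<1\}$.

**Step 2: a nonlinear cell problem.** Fix $K>\Lambda$. Since $\lambda<K$ and $\beta\lambda<\alpha K$, there is a smooth $\psi$ on $[0,\infty)$ with $\inf\psi'>0$ such that
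$$\psi(y)=\beta y\ \text{ for }y\le\lambda,\qquad\psi(y)=\alpha y\ \text{ for }y\ge K.$$
For a cube $Q$ and a measurable $Q$-periodic function $\chi$ with values in $[0,1]$, set
$$a_\chi(x,\xi)=\chi(x)\,\alpha\xi+(1-\chi(x))\,\psi(|\xi|)\frac\xi{|\xi|}.$$
This field is Lipschitz and strongly monotone in $\xi$, with monotonicity constant $\mu>0$ independent of $\chi$. It equals $\alpha\xi$ for $|\xi|\ge K$.

Let $|\xi_0|\le K$, and let $w\in\xi_0\cdot x+H^1_{\rm per}(Q)$ solve $\operatorname{div}a_\chi(x,\nabla w)=0$ in $\mathbb R^N$. We claim that
$$|\nabla w|\le K\quad\text{a.e.}\tag{14}$$

First let $\chi$ be smooth. Then $w\in C^1$ by the De Giorgi–Nash theorem for smooth uniformly elliptic quasilinear equations [Gi, Ch. 8]. On the open set $\{|\nabla w|>K\}$, $w$ is harmonic, so $|\nabla w|^2$ is subharmonic. Suppose the periodic function $|\nabla w|$ has maximum greater than $K$. By the strong maximum principle its set of maximum points is open and closed, so $|\nabla w|$ is constant. Then $w$ is harmonic in $\mathbb R^N$ and $\nabla w=\xi_0$, a contradiction.

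For general $\chi$, take mollifications $\chi^j$, with solutions $w^j$. Monotonicity gives
$$\mu\|\nabla w^j-\nabla w\|_{L^2(Q)}\le\|a_{\chi^j}(\cdot,\nabla w)-a_\chi(\cdot,\nabla w)\|_{L^2(Q)}\to0.$$
This proves (14).

**Step 3: comparison.** By equi-integrability, any subsequence has a further subsequence along which $(|\nabla z_n|-K)_+^2\rightharpoonup\omega$ in $L^1$. Almost every $x_0\in\{\theta<1\}$ is a Lebesgue point of $\omega$, an $L^2$-Lebesgue point of $q$ and $\nabla z$, and satisfies $|\xi_0|\le\Lambda$ with $\xi_0=\nabla z(x_0)$. Fix such a point and a small cube $Q$ centred at it.

Let $w_n$ be the solution from Step 2 for the periodic extension of $\chi_n|_Q$, and let $b_n=a_{\chi_n}(\cdot,\nabla w_n)$. Then $|\nabla w_n|\le K$ and $|b_n|\le\alpha K$. Along a subsequence they converge weakly to $\nabla w$ and $b$, which obey the same bounds.

The hypothesis gives $a_{\chi_n}(\cdot,\nabla z_n)-q_n\to0$ in $L^2(Q)$, because this difference is bounded by $C(1-\chi_n)(|\nabla z_n|-\lambda)_+$. Using (14), monotonicity, and then the div–curl lemma with equi-integrability,
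$$\begin{aligned}\mu\int_Q\omega&\le\limsup_n\mu\int_Q|\nabla z_n-\nabla w_n|^2\\&\le\lim_n\int_Q(q_n-b_n)\cdot(\nabla z_n-\nabla w_n)=\int_Q(q-b)\cdot(\nabla z-\nabla w).\end{aligned}$$
As $Q$ shrinks to $x_0$, the last integral equals
$$\int_Q(q(x_0)-b)\cdot(\xi_0-\nabla w)+o(|Q|).$$
This integral vanishes: its first factor is periodic and divergence free, and its second is the gradient of a periodic function. Hence $\omega(x_0)=0$.

Since $K>\Lambda$ was arbitrary, $(|\nabla z_n|-\Lambda)_+\to0$ in $L^2(\{\theta<1\})$. On $D_n$ we have $q_n=\alpha\nabla z_n$, and $\alpha\Lambda=s$. Off $D_n$ we use the hypothesis. Thus $(|q_n|-s)_+\to0$ in $L^2(\{\theta<1\})$, and $|q|\le s$ there by weak lower semicontinuity.

**Step 4: the saturated set.** On $\{\theta=1\}$ we have $A=\alpha$. Weak $L^1$ convergence of the energy densities gives
$$\limsup_n\int_{\{\theta=1\}}\alpha|\nabla z_n|^2\le\int_{\{\theta=1\}}\alpha|\nabla z|^2 .$$
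So $\nabla z_n\to\nabla z$ strongly in $L^2$ on this set. There also $\sigma_{D_n}\to\alpha$ in measure, so $q_n\to q$ strongly. ∎

## 4. Continuity in time and proof of Theorem 1

By monotonicity, $A$ and $\theta$ have one-sided limits in $L^1$ and at most countably many jumps. Let $p^-(t)$, $E^-(t)$ and $\mathcal L^-(t)$ be defined like $p(t)$, $E(t)$ and $\mathcal L(t)$, with $A(t^-),\theta(t^-)$ in place of $A(t),\theta(t)$. At $t=0$, left limits mean the initial values.

As $r\uparrow t$ we have $p(r)\rightharpoonup p^-(t)$. The kinetic and elastic energies are each lower semicontinuous in this limit, the latter because $A(r)\ge A(t^-)$. Hence $\mathcal L^-(t)\ge0$ by (10).

**Lemma 8.** Assume (I), and let $t\in[0,T]$ satisfy $\mathcal L^-(t)=0$. Then $\mathcal L(t)=0$, $\Theta$ is continuous at $t$, and $\dot u$ and $p$ are strongly right-continuous at $t$ in $L^2$.

*Proof.* Let $P=\frac12(p,\nabla u)+k\Theta$. Take a good time $r$ and $t'\ge r$. Apply (6) with $(w,D)=(\hat u^n(r),D^n(r))$ and $(w',D')=(\hat u^n(t'),D^n(t'))$. By (11), the last term of (6) has nonnegative lower limit. Therefore
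$$P(t')\ge P(r)+(p(r),\nabla u(t')-\nabla u(r))+\tfrac1{2\beta}\|p(t')-p(r)\|^2 .\tag{15}$$

If $t>0$, then $\mathcal L^-(t)=0$ and (10) give $\limsup_{r\uparrow t}E(r)\le E^-(t)$. By the lower semicontinuity just noted, $(p(r),\nabla u(r))\to(p^-(t),\nabla u(t))$. So we may let $r\uparrow t$ through good times in (15). If $t=0$, take $r=0$. In both cases, for $t'\ge t$,
$$\begin{aligned}\int_t^{t'}(f,\dot u)\,dr\ge E(t')-E^-(t)\ge{}&(\dot u(t),\dot u(t')-\dot u(t))+(p^-(t),\nabla u(t')-\nabla u(t))\\&+\tfrac12\|\dot u(t')-\dot u(t)\|^2+\tfrac1{2\beta}\|p(t')-p^-(t)\|^2 .\end{aligned}$$

Taking $t'=t$ gives $E(t)=E^-(t)$ and $p(t)=p^-(t)$, hence $\Theta(t)=\Theta(t^-)$. As $t'\downarrow t$, the two linear terms vanish by weak continuity. So $\dot u(t')\to\dot u(t)$ and $p(t')\to p(t)$ strongly. The kinetic and elastic energies then converge, and the first inequality gives $\Theta(t^+)\le\Theta(t)$. ∎

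**Proof of Theorem 1.** Assume (I). Lemma 8 at $t=0$ gives $\dot u(t)\to v_0$ and $p(t)\to p(0)$ in $L^2$, and $\theta(t)\to\chi_{D_0}$ in $L^1$. By (5), $A(t)\to\sigma_{D_0}$ in $L^1$. Hence $\nabla u(t)=A(t)^{-1}p(t)\to\nabla u_0$ in $L^2$.

Conversely, suppose $A(0^+)=\sigma_{D_0}$. By (13), $|(A(r)-\alpha)\nabla u(r)|\le(\beta-\alpha)\lambda$ at good times $r$. As $r\downarrow0$ this field converges weakly to $(\sigma_{D_0}-\alpha)\nabla u_0$, which gives (I). ∎

## 5. Proof of Theorem 2

We first express the loss through time increments, in the spirit of the Duchon–Robert formula for fluids [DR].

**Lemma 9.** Assume (I). For every $t\in(0,T]$,
$$\mathcal L^-(t)=\lim_{h\to0}\lim_{n\to\infty}\frac\kappa{2h}\int_0^{t-h}\!\!\int_{Z^n_h(r)}\big(\hat p^n(r)\cdot\hat p^n(r+h)-s^2\big)\,dx\,dr.\tag{16}$$

*Proof.* Write $u_h(r)=u(r+h)$, and similarly $p_h$ and $f_h$. Let $B=(\dot u_h,u)-(\dot u,u_h)$. The bounds of §2.3 show that $B$ is Lipschitz. By Lemma 6,
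$$B'=(p,\nabla u_h)-(p_h,\nabla u)+(f_h,u)-(f,u_h).$$
We can write
$$B=(\dot u_h-\dot u,u)-(\dot u,u_h-u)=(\dot u_h-\dot u,u_h)-(\dot u_h,u_h-u).$$
Use the first form at $r=0$ and the second at $r=t-h$. The equation, the weak continuity of $\dot u$, and the limits $p(r)\to p(0)$ as $r\downarrow0$ and $p(r)\rightharpoonup p^-(t)$ as $r\uparrow t$ give
$$\begin{aligned}B(0)/h&\to(f(0),u_0)-(p(0),\nabla u_0)-\|v_0\|^2,\\ B(t-h)/h&\to(f(t),u(t))-(p^-(t),\nabla u(t))-\|\dot u(t)\|^2 .\end{aligned}$$
Also $(f,u_h)-(f_h,u)=(f+f_h,u_h-u)-\big[(f_h,u_h)-(f,u)\big]$, so
$$\frac1h\int_0^{t-h}\big[(f,u_h)-(f_h,u)\big]dr\to2\int_0^t(f,\dot u)\,dr-(f(t),u(t))+(f(0),u_0).$$
Finally, by Theorem 1, $\frac1h\int_0^{t-h}(\Theta(r+h)-\Theta(r))\,dr\to\Theta(t^-)-\Theta(0)$. Integrating $B'$ and combining these limits,
$$\mathcal L^-(t)=\lim_{h\to0}\frac1h\int_0^{t-h}\Big[\tfrac12(p,\nabla u_h)-\tfrac12(p_h,\nabla u)-k\big(\Theta(r+h)-\Theta(r)\big)\Big]dr .$$

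Now $1/\sigma_{D^n(r+h)}-1/\sigma_{D^n(r)}=\kappa\chi_{Z^n_h(r)}$. Hence
$$\kappa\int_{Z_h^n(r)}\hat p^n(r)\cdot\hat p^n(r+h)=(\hat p^n(r),\nabla\hat u^n(r+h))-(\hat p^n(r+h),\nabla\hat u^n(r)).$$
On the right we may replace $\hat p^n$ by $p$, since they have the same divergence. So the right side tends to $(p,\nabla u_h)-(p_h,\nabla u)$. Dominated convergence and $k=\kappa s^2/2$ give (16). ∎

For vectors $a,b$ we have
$$a\cdot b-s^2\le-s\big(s-\min\{|a|,|b|\}\big)_++s(|b|-s)_++|b|(|a|-s)_+ .\tag{17}$$
Indeed, put $a'=\min(|a|,s)$ and $b'=\min(|b|,s)$. Then $|a||b|\le a'b'+s(|b|-s)_++|b|(|a|-s)_+$, and $a'b'\le s\min(a',b')$.

Insert (17) in (16), with $a=\hat p^n(r)$ and $b=\hat p^n(r+h)$. For a.e. $r$, both $r$ and $r+h$ are good. The last term of (17) disappears as $n\to\infty$ by (11), because $Z^n_h(r)$ is disjoint from $D^n(r)$. By Proposition 7,
$$\int_{Z^n_h(r)}(|\hat p^n(r+h)|-s)_+\to\int_\Omega\big(\theta(r+h)-\theta(r)\big)(|p(r+h)|-s)_+ .$$
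Define
$$N_h(t)=\limsup_n\frac1h\int_0^{t-h}\!\!\int_{Z^n_h(r)}\big(s-\min\{|\hat p^n(r)|,|\hat p^n(r+h)|\}\big)_+\,dx\,dr .$$
Since $\kappa s/2=k/s$, we obtain
$$\mathcal L^-(t)+\frac ksN_h(t)\le\frac ksF_h(t)+o(1)\qquad(h\to0).\tag{18}$$
Both terms on the left are nonnegative.

**(a)** The stress bound is Proposition 7 at good times. The estimate follows from (18), since $\mathcal L^-=\mathcal L$ outside a countable set.

**(b)** The quantity $F_h(t)$ is nondecreasing in $t$. So (F) and (18) give $\mathcal L^-=0$ on $[0,t]$, and also
$$N_h(t)\to0.\tag{19}$$
Lemma 8 gives $\mathcal L=0$ and continuity of $\Theta$ on $[0,t]$. By monotonicity, $\theta$ is then continuous in $L^1$. The strong convergences follow from (10).

**(c)** In the first case the integrand of $F_h(t)$ vanishes a.e., by (a). In the second case, $(\theta(\cdot+h)-\theta)/h\to\dot\theta$ in $L^2$, and translations of $(|p|-s)_+$ converge in $L^2$. Hence $F_h(t)\to\iint\dot\theta\,(|p|-s)_+$. This is zero, because $\dot\theta=0$ a.e. on $\{\theta=1\}$ and $|p|\le s$ a.e. on $\{\theta<1\}$. ∎

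## 6. Proof of Theorem 3

**Proof of (4).** On $Z_h^n(r)$ we have $p^n(r)=\beta\nabla u^n(r)$. By Theorem 2(b), $p^n(r)-\hat p^n(r)\to0$ in $L^2$. So (4) follows from (7) and (19).

**Necessity in (a) and (b).** Abbreviate
$$\langle\varphi\rangle_{n,h}=\frac1h\int_0^{t-h}\!\!\int_{S^n_h(r)}\varphi\,dx\,dr .$$
A point of $D^n(t-h)\setminus D^n(h)$ belongs to $Z^n_h(r)$ for an interval of times $r\in(0,t-h)$ of length $h$. Hence
$$\langle1\rangle_{n,h}\ge\big|S_n\cap(D^n(t-h)\setminus D^n(h))\big|.$$
By Theorem 1 in case (a), and by continuity of $\Theta$ in case (b), there is $\eta>0$ such that $\liminf_n\langle1\rangle_{n,h}\ge\eta$ for all small $h$.

Next,
$$\liminf_{h\to0}\liminf_{n\to\infty}\big\langle|\hat p^n(r+h)|-s\big\rangle_{n,h}\ge0.\tag{20}$$
In case (b) this follows from (19). In case (a), $S^n_h=Z^n_h$, and (20) follows from (16), $\mathcal L^-(t)\ge0$, (11), and the inequality $a\cdot b-s^2\le s(|b|-s)+|b|(|a|-s)_+$.

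We now show that healing does not decrease the $L^2$ norm of the stress on the healed set. Write $D=D^n(r+h)$, $S=S^n_h(r)$, $\hat u=\hat u^n(r+h)$ and $w=w_h^n(r)$. For a.e. $r$,
$$\operatorname{div}\big(\sigma_D\nabla(w-\hat u)\big)=-(\beta-\alpha)\operatorname{div}(\chi_S\nabla w).$$
Testing with $w-\hat u$ gives $\alpha\|\nabla(w-\hat u)\|_{L^2(S)}\le(\beta-\alpha)\|\nabla w\|_{L^2(S)}$. Therefore
$$\|\hat p^n(r+h)\|_{L^2(S)}=\alpha\|\nabla\hat u\|_{L^2(S)}\le\beta\|\nabla w\|_{L^2(S)} .$$
Combining this with (20) and $y^2-s^2\ge2s(y-s)$,
$$\liminf_{h\to0}\liminf_{n\to\infty}\big\langle|\nabla w_h^n|^2-\lambda^2\big\rangle_{n,h}\ge0.\tag{21}$$

Suppose (3) fails for some $\delta$ and some small $h$. Along a subsequence, the measure in (3) then tends to $0$ for a.e. $r$. For fixed $r$, the functions $|\nabla w^n_h(r)|^2$ are equi-integrable. By dominated convergence,
$$\liminf_n\big\langle|\nabla w_h^n|^2-\lambda^2\big\rangle_{n,h}\le-\big(\lambda^2-(\lambda-\delta)^2\big)\eta .$$
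For sufficiently small $h$ this contradicts (21).

**Proof of (c).** We use the relative energy method [Df]. Let $\bar v=\dot{\bar u}$, $\bar p=\sigma_{D_0}\nabla\bar u$, and
$$X=(\bar v,\dot u-\bar v)+(\bar p,\nabla u-\nabla\bar u),\qquad H=E-\tfrac12\|\bar v\|^2-\mathcal E(\bar u,D_0)-X .$$
The function $m$ is continuous, so $\max_{[0,t]}m<\lambda$. Apply (6) with $(w,D)=(\bar u,D_0)$ and $(w',D')=(\hat u^n,D^n)$, and let $n\to\infty$. For some $c>0$ this gives, on $[0,t]$,
$$H\ge\tfrac12\|\dot u-\bar v\|^2+\tfrac1{2\beta}\|p-\bar p\|^2+c\,(\Theta-|D_0|).$$

The function $X$ is Lipschitz, and the two wave equations give
$$X'=(f,\dot u-\bar v)+\big(\nabla\bar v,(\sigma_{D_0}-A)\nabla u\big).$$
By (10) and the energy equality for $\bar u$,
$$H(t')\le-\int_0^{t'}\big(\nabla\bar v,(\sigma_{D_0}A^{-1}-I)p\big)\,dr\qquad(t'\le t).$$
The integrand vanishes on $D_0$. Off $D_0$, (5) gives $0\le\beta A^{-1}-I\le\beta\kappa\theta$, and $|p|\le s+|p-\bar p|$. The integrand is therefore bounded there by $C(\theta+|p-\bar p|^2)$. Thus $H(t')\le C\int_0^{t'}H$. By Gronwall's lemma $H=0$, so $u=\bar u$ and $\theta=\chi_{D_0}$ on $[0,t]$.

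If $m(0)<\lambda$ and damage is created, $m$ must therefore reach $\lambda$ at a first time $t_*>0$. Given $\lambda'<\lambda$, choose $t\in(0,t_*)$ with $m(t)>\lambda'$. Then $|D^n(t)\setminus D_0|\to0$ and $u^n(t)\rightharpoonup\bar u(t)$ in $H^1_0$. If (2) held at $t$ with $\lambda'$, weak lower semicontinuity would give $m(t)\le\lambda'$, a contradiction. ∎

## 7. Examples

### 7.1 Proof of Theorem 4

Put
$$a=\sqrt\alpha,\qquad b=\sqrt\beta,\qquad m_0=\frac sa+\frac sb,\qquad M=V-m_0>0,\qquad\Delta=a\kappa s .$$

**Step 1: an exact discrete front on $\mathbb R$.** We construct sets $D_i=(-\infty,\gamma_i)$ and bounded functions $v_i,p_i$, Lipschitz for $i\ge1$, such that with $e_i=p_i/\sigma_{D_i}$,
$$v_i-v_{i-1}=\tau p_i',\qquad e_i-e_{i-1}=\tau v_i' .\tag{22}$$
We start from $\gamma_0=0$, $p_0=0$ and $v_0=-V\chi_{(-\infty,0)}$. Then $u_i=\tau\sum_{j=1}^iv_j$ satisfies $u_i'=e_i$ and solves (1) on $\mathbb R$.

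Define
$$R=\frac pa-v-m_0,\qquad L=\frac pa+v-\frac sa+\frac sb .$$
Define $X$ and $Y$ by the same two formulas with $ae$ in place of $p/a$. On the damaged set, $X=R$ and $Y=L$. System (22) is equivalent to
$$X_i+a\tau R_i'=X_{i-1},\qquad Y_i-a\tau L_i'=Y_{i-1}.\tag{23}$$
We maintain the following properties, which hold for $i=0$:
$$R_i=M\ \text{ for }x<0,\qquad0<R_i\le M\ \text{ for }x<\gamma_i,\qquad0\le p_i=-bv_i\le s\ \text{ for }x>\gamma_i .$$
The last property implies $-m_0\le X_i\le-\Delta$ and $-\Delta\le Y_i\le0$ for $x>\gamma_i$.

Given step $i-1$, let
$$R(x)=\int_0^\infty e^{-y}X_{i-1}(x-a\tau y)\,dy,$$
which solves $R+a\tau R'=X_{i-1}$. It equals $M$ for $x\le0$ and lies in $(0,M]$ for $x\le\gamma_{i-1}$. Beyond $\gamma_{i-1}$ we have $a\tau R'\le-\Delta$ as long as $R\ge0$. So $R$ has a first zero $\gamma_i$, and
$$0<\gamma_i-\gamma_{i-1}\le a\tau M/\Delta .$$

On $x<\gamma_i$, set $R_i=R$ and solve $L_i-a\tau L_i'=Y_{i-1}$ with $L_i(\gamma_i)=0$. On $x>\gamma_i$, solve
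$$p_i+b\tau p_i'=p_{i-1},\qquad p_i(\gamma_i)=s,\tag{24}$$
and set $v_i=-p_i/b$. Both definitions give $(p_i,v_i)=(s,-s/b)$ at $\gamma_i$. Hence (22) holds on $\mathbb R$, and the listed properties persist. Since $|L_i|\le\sup|Y_{i-1}|$ on $x<\gamma_i$, all fields are bounded uniformly in $i$ and $\tau$.

**Step 2: dissipation.** On $(\gamma_{i-1},\gamma_i)$ use the variable $y=(\gamma_i-x)/(a\tau)\in(0,y_i)$, where $y_i=(\gamma_i-\gamma_{i-1})/(a\tau)$. By (23),
$$\frac{dR_i}{dy}\ge R_i+\Delta,\qquad\frac{dL_i}{dy}\ge-L_i-\Delta,$$
and both functions vanish at $y=0$. Therefore
$$p_i-s=\frac a2(R_i+L_i)\ge a\Delta(\cosh y-1)\ge\frac{a\Delta}2y^2 .\tag{25}$$

Let $I_i=\int_0^{\gamma_i}(X_i+m_0)$. Integrating the first equation of (23) over $(0,\gamma_i)$ gives $I_i\ge I_{i-1}+a\tau M$. Also $I_j\le V\gamma_j$. Hence $\frac1j\sum_{i\le j}y_i\ge M/V$. By (25) and Jensen's inequality,
$$\frac\kappa2\sum_{i\le j}\int_{\gamma_{i-1}}^{\gamma_i}(p_i^2-s^2)\ge\frac{a\tau\Delta^2}6\sum_{i\le j}y_i^3\ge c_0\,j\tau,\qquad c_0=\frac{a\Delta^2M^3}{6V^3}.\tag{26}$$

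**Step 3: boundary conditions.** Let $\nu=1/(8b)$. Choose $T>0$ with $aMT/\Delta<1/2$ and $T\log12<\nu$. For small $\tau$ and $i\le\lceil T/\tau\rceil$ we have $\gamma_i\le1/2$. Induction in (24) gives
$$0\le p_i(x)\le s\,2^ie^{-(x-1/2)/(2b\tau)}\qquad(x\ge1/2).$$
With $\varphi(x)=e^{-\nu(x+1)/\tau}$, it follows that $|u_i(\pm1)|\le C2^i\varphi(\pm1)$.

Let $U_i\in H^1_0(-1,1)$ solve (1) with the sets $D_i\cap(-1,1)$ and the data of the theorem. Let $P_i$ be its stress. The difference $z_i=U_i-u_i$ satisfies
$$z_i-\tau^2(\sigma_{D_i}z_i')'=2z_{i-1}-z_{i-2},\qquad z_0=z_{-1}=0 .$$
We have $\varphi-\tau^2(\sigma_{D_i}\varphi')'\ge\varphi/2$ in distributions, because $\beta\nu^2<1/2$ and $\sigma_{D_i}\varphi'$ jumps downward at $\gamma_i$. The weak maximum principle and induction give $|z_i|\le C6^i\varphi$.

On $(0,1)$, the equation now bounds $(\sigma_{D_i}z_i')'$, and the endpoint values bound $\int_0^1z_i'$. Hence
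$$\|P_i-p_i\|_{L^\infty(0,1)}\le C\tau^{-2}6^ie^{-\nu/\tau}=o(\tau^22^{-i}),$$
uniformly for $i\le\lceil T/\tau\rceil$.

We know that $|p_i|\le s$ off $D_i$ and $p_i\ge s$ on $D_i\setminus D_{i-1}$. So (8), applied to $U_i$, gives $g_i\le\tau^22^{-i}$ for small $\tau$. Finally, (10) and (26) give $\mathcal L(t)\ge c_0t$ for every limit. ∎

### 7.2 Damage without saturation

The first case of Theorem 2(c) includes evolutions with growing damage. Let $\Omega=(0,1)$, $D_0=\emptyset$ and $T<1$. Take $\zeta\in C^1[0,1]$ with zero mean and $|\zeta|\le s$, equal to $\pm s$ on two intervals $I_\pm$ of equal length. Let $f=-\zeta'$, and define $u_0,v_0\in H^1_0$ by
$$u_0'=\zeta/\beta,\qquad v_0'=\kappa s(\chi_{I_+}-\chi_{I_-}).$$
Let $D_i$ consist of the points $x\in I_+\cup I_-$ at which the fractional part of $jx$ is less than $i\tau$.

Fix $\tau$ and let $j\to\infty$. The coefficients G-converge to their harmonic means, for which $u_0+i\tau v_0$ solves (1) with stress $\zeta$. The stresses $p_i$ are bounded in $H^1$, so they converge uniformly to $\zeta$. By (8), $g_i\le\tau^22^{-i}$ once $j=j(\tau)$ is large enough. The resulting evolution has $\theta(t)=t\chi_{I_+\cup I_-}<1$.
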